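\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\p}{\mathbb P}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Regular foliations and the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every rank and every codimension at least two, we construct regular foliations on complex projective manifolds that become singular on every minimal model, and others that become singular on every Mori fiber space, in the birational class of the manifold.
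\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A holomorphic foliation $\sF$ on a complex manifold $X$ is \emph{regular} if it is a subbundle of $T_X$. Few projective manifolds carry such a foliation. In dimension two they were classified by Brunella, and his classification shows in particular that they are already outputs of the minimal model program.

\begin{thm}[\cite{Bru}]\label{thm:brunella}
Let $\sF$ be a regular foliation on a smooth projective surface $X$. Then either $K_X$ is nef, or $X$ is a $\p^1$-bundle over a curve. If $X$ is rational, then the leaves of $\sF$ are the fibers of a $\p^1$-bundle.
\end{thm}

Touzet conjectured that the last assertion extends to all dimensions: a regular foliation on a rationally connected manifold should have algebraic, rationally connected leaves. Druel proved this for weak Fano manifolds \cite{Dru}. Figueredo proved it for codimension one foliations on threefolds with nef anti-canonical class, by following the foliation through Mori contractions \cite{Fig}. The minimal model program for regular foliations of codimension one is also studied by Cascini and Spicer in \cite{CS}.

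To approach the classification of regular foliations in this way in arbitrary codimension, one needs a substitute for the first assertion of Theorem~\ref{thm:brunella}. The following is a weak form of what is required. It allows any choice of model, and asks nothing at the singular points of that model.

\begin{question}\label{question}
Let $\sF$ be a regular foliation with nef canonical class on a projective manifold $X$. Is $X$ birational to a minimal model, or to a Mori fiber space, on whose smooth locus the induced foliation is regular?
\end{question}

The purpose of this paper is to show that the answer is negative for every rank and every codimension at least two.

\begin{thm}\label{thm:main}
Let $n$ and $r$ be integers with $1\le r\le n-2$. For each of the following two conditions, there exist an $n$-dimensional projective manifold $X$ and a regular foliation $\sF$ of rank $r$ on $X$, with $\sO_X(K_\sF)$ globally generated, that satisfy it.
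\begin{enumerate}
\item The manifold $X$ has a unique minimal model $Y$, and $Y$ is smooth. Moreover, $X$ is the blow-up of $Y$ along a connected submanifold $Z$ of codimension $2$, and the singular locus of the foliation induced on $Y$ is $Z$.
\item The manifold $X$ is uniruled. For every Mori fiber space $X'\to Y'$ with $X'$ birational to $X$, the foliation induced on the smooth locus of $X'$ is singular along a subvariety of codimension $2$.
\end{enumerate}
\end{thm}

\begin{rem}
For $n=3$, the manifold in (2) is birational to $C\times\p^2$, where $C$ is any given curve of genus at least $2$. None of our examples is rationally connected, so they do not decide Touzet's conjecture. They show that a reduction of the conjecture to Mori fiber spaces cannot follow from regularity and uniruledness alone. We prove nothing about Question~\ref{question} in codimension one.
\end{rem}

For foliations by curves, the failure in (1) is detected by one intersection number, and it can only occur when the general leaf is transcendental.

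\begin{prop}\label{prop:descent}
Let $f:X\to Y$ be the blow-up of a projective manifold along a connected submanifold of codimension at least $2$, and let $\ell$ be a line in a nontrivial fiber of $f$. Let $\sF$ be a regular foliation by curves on $X$ with $K_\sF$ nef. Then the foliation induced on $Y$ is regular if and only if $K_\sF\cdot\ell=0$. This is the case if $\sF$ is algebraically integrable.
\end{prop}

The examples come from time-dependent Hamiltonian systems. Time runs over a curve $C$ of genus at least $2$, the phase space is a Poisson surface $S$, and the Hamiltonian has a simple pole along a fixed curve in $S$. The resulting foliation on $C\times S$ is singular exactly where the Hamiltonian is indeterminate. In Section~\ref{section:blow-ups} we show that one blow-up removes all of its singularities. Taking $S$ to be abelian gives (1). For (2) we take $S$ to be rational. The foliation then has two invariant divisors that no birational map to a Mori fiber space can contract. In Section~\ref{section:proof} we show that, if the foliation remained regular, these divisors would give more independent divisor classes than a Mori fiber space allows.

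The ingredients of the construction are known in other settings. Blowing up the indeterminacy of a time-dependent Hamiltonian system is the method of Okamoto for the Painlev\'e equations \cite{Oka}. Our threefold is a hypersurface in the product of $S$ with a compactification of the cotangent bundle of $C$, and our foliation is its characteristic foliation. For smooth hypersurfaces in compact symplectic manifolds, these regular foliations were studied in \cite{HV} and \cite{AC}. The compactified cotangent bundle of a curve is treated as a degenerate symplectic surface in \cite{DEL}.

\medskip

\noindent{\bf Notation and conventions.}
The ground field is $\mathbb C$. Varieties are irreducible, and a manifold is a smooth variety. If $\sF$ is a foliation on $X$, and $X'$ is a normal variety birational to $X$, then the \emph{induced foliation} on $X'$ is the one that agrees with $\sF$ on a common dense open subset. We write $N^1(X)$ for the real vector space of numerical classes of Cartier divisors on a projective variety $X$.

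\section{Preliminaries}

\subsection{Foliations and invariant divisors}

\begin{defn}
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $0\neq\sF\subsetneq T_X$ that is stable under the Lie bracket. Its \emph{canonical class} is given by $\sO_X(-K_\sF)\cong\det(\sF)$. When $X$ is smooth, the \emph{singular locus} $\Sing(\sF)$ is the set where $T_X/\sF$ is not locally free. It has codimension at least $2$, and $\sF$ is \emph{regular} if it is empty.

A prime divisor $D$ is \emph{invariant} if the local sections of $\sF$ preserve its ideal sheaf. This can be checked at the generic point of $D$. The foliation is \emph{algebraically integrable} if its general leaf is open in its Zariski closure.
\end{defn}

We will use the following case of Bott's vanishing theorem.

\begin{lemma}\label{lemma:bott}
Let $\sF$ be a regular foliation on a manifold $X$, and let $R\subset X$ be a proper irreducible curve contained in a leaf. Then $K_\sF\cdot R=K_X\cdot R$, and $D\cdot R=0$ for every invariant prime divisor $D$.
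\end{lemma}

\begin{proof}
The Lie bracket defines a connection along $\sF$ on $T_X/\sF$, and hence on its determinant $\sO_X(K_\sF-K_X)$. Since $D$ is invariant, differentiation of rational functions defines a connection along $\sF$ on $\sO_X(D)$. Let $\nu:\tilde R\to X$ be the normalization of $R$. The differential of $\nu$ takes values in $\nu^*\sF$, so these connections pull back to holomorphic connections on $\tilde R$. A line bundle with a holomorphic connection on a smooth projective curve has degree zero.
\end{proof}

\begin{lemma}\label{lemma:normalization}
Let $\sF$ be a regular foliation on a manifold $X$, and let $D$ be an invariant prime divisor whose normalization $\nu:\tilde D\to X$ is smooth. Then there is an embedding of vector bundles $j:\nu^*\sF\to T_{\tilde D}$ such that $d\nu\circ j$ is the inclusion $\nu^*\sF\subset\nu^*T_X$.
\end{lemma}

\begin{proof}
Local sections of $\sF$ induce derivations of $\sO_D$. By Seidenberg's theorem \cite{Sei}, in characteristic zero the derivations of a variety lift to its normalization. This defines $j$. It is injective on every fiber because $d\nu\circ j$ is.
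\end{proof}

\subsection{Minimal models and Mori fiber spaces}

Our terminology is that of \cite{KM}.

\begin{defn}
Let $X'$ be a $\mathbb Q$-factorial projective variety with terminal singularities. It is a \emph{minimal model} if $K_{X'}$ is nef. A \emph{Mori fiber space} is a morphism $\varphi:X'\to Y'$ with connected fibers onto a normal projective variety of smaller dimension, such that $\rho(X')=\rho(Y')+1$ and $-K_{X'}$ is $\varphi$-ample.
\end{defn}

\begin{say}\label{say:terminal}
The singular locus of a terminal variety $X'$ has codimension at least $3$. By a theorem of Hacon and McKernan \cite{HM}, the fibers of any resolution of $X'$ are rationally chain connected. It follows that every rational map from $X'$ to a projective variety without rational curves is a morphism.
\end{say}

\begin{lemma}\label{lemma:minimal}
Let $Y$ be a projective manifold without rational curves. Then $Y$ is the only minimal model in its birational class.
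\end{lemma}

\begin{proof}
By the cone theorem, $K_Y$ is nef. Let $X'$ be a minimal model birational to $Y$. By \ref{say:terminal}, the birational map $\psi:X'\to Y$ is a morphism. Since $Y$ is smooth, we have $K_{X'}=\psi^*K_Y+A$, where $A$ is effective and its support is the whole exceptional locus of $\psi$. As $A$ is $\psi$-nef, the negativity lemma \cite[Lemma 3.39]{KM} gives $A=0$. So $\psi$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lemma:mfs}
Let $\varphi:X'\to Y'$ be a Mori fiber space, and let $B$ be a projective manifold without rational curves. Let $p:X'\to B$ be a surjective morphism whose general fiber $S'$ is an irreducible surface. Then $S'$ is smooth, and the image of $N^1(X')\to N^1(S')$ has dimension at most $2$.
\end{lemma}

\begin{proof}
The singular locus of $X'$ does not dominate $B$, so $S'$ is smooth. The curves contracted by $\varphi$ are numerically proportional, and one of them is rational. Hence $p$ contracts all of them, and factors through $\varphi$. It follows that $\varphi(S')$ is irreducible of dimension $\dim(Y')-\dim(B)\le1$. So the image of $\varphi^*N^1(Y')$ in $N^1(S')$ has dimension at most $1$. Finally, $\varphi^*N^1(Y')$ has codimension $1$ in $N^1(X')$.
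\end{proof}

\subsection{Poisson surfaces}

Let $S$ be a smooth projective surface, and let $\pi\in H^0(S,\wedge^2T_S)$ be nonzero. For a local function $a$, we write $\xi_a=\pi(da,\cdot)$ for its Hamiltonian vector field, and we set $\{a,b\}=\xi_a(b)$. This bracket is skew-symmetric.

\begin{defn}
An \emph{admissible triple} $(S,\pi,R)$ consists of $S$ and $\pi$ as above, together with a smooth irreducible curve $R\subset S$ such that
\begin{itemize}
\item $\pi$ does not vanish at any point of $R$; and
\item $\sO_S(R)$ is globally generated and $R^2>0$.
\end{itemize}
Then $K_S\cdot R=0$, and so $R$ has genus at least $2$ by adjunction.
\end{defn}

\begin{exmp}\label{exmp:abelian}
Let $S$ be an abelian surface, $\pi$ a nonzero invariant bivector field, and $R$ a smooth very ample curve. Then $(S,\pi,R)$ is admissible.
\end{exmp}

\begin{exmp}\label{exmp:rational}
Let $\{a=0\}$ be a smooth cubic and $\{b=0\}$ a smooth quartic in $\p^2$, meeting transversally. Let $S$ be the blow-up of $\p^2$ at their twelve common points. Denote by $P$ and $R$ the strict transforms of the cubic and the quartic, respectively. They are disjoint. Since $P\in|-K_S|$, there is a bivector field $\pi$ with zero divisor $P$. The line bundle $\sO_S(R)$ is generated by the sections given by $b$, $x_0a$, $x_1a$ and $x_2a$, and $R^2=4$. So $(S,\pi,R)$ is admissible.
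\end{exmp}

\section{Regular foliations on blow-ups}\label{section:blow-ups}

\subsection{Hamiltonian foliations on threefolds}

\begin{say}[The construction]\label{say:construction}
Let $(S,\pi,R)$ be an admissible triple. Set $\sM=\sO_S(R)$, and let $g\in H^0(S,\sM)$ be a section with zero divisor $R$. Let $C$ be a smooth projective curve of genus at least $2$, and set $Y_0=C\times S$.

The line bundle $\omega_C\boxtimes\sM$ is globally generated, and its restriction to $C\times R$ is ample. Let $h$ be a general section of it. By Bertini's theorem,
$$
\Gamma=\{g=h=0\}\subset C\times R
$$
is a nonempty smooth connected curve, along which $dg$ and $dh$ are linearly independent. Let $f:X_0\to Y_0$ be the blow-up of $\Gamma$, with exceptional divisor $E$.

Choose a local coordinate $c$ on $C$ and a local trivialization of $\sM$. Trivializing $\omega_C$ by $dc$, we regard $g$ and $h$ as functions. We view $\pi$ as a bivector field on $Y_0$ tangent to the second factor, and set
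\begin{equation}\label{eq:v}
v\ =\ g^2\,\partial_c+g\,\xi_h-h\,\xi_g\ =\ g^2\big(\partial_c+\xi_{h/g}\big).
\end{equation}
If $g$ and $h$ are multiplied by a unit, then $v$ is multiplied by its square. If $c$ is replaced by another coordinate $c'$, then $\partial_c$, $h$ and $v$ are all multiplied by $dc/dc'$. So \eqref{eq:v} defines a global section of $T_{Y_0}\otimes(\omega_C\boxtimes\sM^{\otimes2})$. It generates a foliation by curves on $Y_0$. We denote by $\sF_0$ the induced foliation on $X_0$.
\end{say}

\begin{prop}\label{prop:threefold}
With the notation of \ref{say:construction}, the following hold.
\begin{enumerate}
\item The foliation $\sF_0$ is regular, and the foliation generated by $v$ on $Y_0$ has singular locus $\Gamma$.
\item We have $\sO_{X_0}(K_{\sF_0})\cong f^*(\omega_C\boxtimes\sM^{\otimes2})\otimes\sO_{X_0}(-E)$, and this line bundle is globally generated.
\item The strict transform of $C\times R$ is invariant. It is isomorphic to $C\times R$, and the curves $\{c\}\times R$ in it are leaves.
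\item If $P$ is an irreducible component of the zero divisor of $\pi$, then $C\times P$ is invariant, and the curves $C\times\{s\}$ with $s\in P$ are leaves.
\end{enumerate}
\end{prop}

\begin{proof}
We work over an open set $U\subset Y_0$ on which \eqref{eq:v} holds, and write $h_c=\partial h/\partial c$. Since $g$ does not depend on $c$, we have
$$
v(g)=g\,\{h,g\}\qquad\text{and}\qquad v(h)=g^2h_c+h\,\{h,g\}.
$$
Therefore $v(h/g)=g\,h_c$.

The preimage $f^{-1}(U)$ is covered by the two charts
$$
U_0=\{h=tg\}\subset U\times\mathbb A^1_t
\qquad\text{and}\qquad
U_1=\{g=uh\}\subset U\times\mathbb A^1_u,
$$
glued by $tu=1$. The divisor $E$ has equation $g$ in $U_0$, and equation $h$ in $U_1$. By the computation above, $v$ lifts to $g\,w_0$ on $U_0$ and to $h\,w_1$ on $U_1$, where
\begin{align*}
w_0&=g\,\partial_c+(\xi_h-t\,\xi_g)+h_c\,\partial_t,\\
w_1&=u\,w_0=ug\,\partial_c+(u\,\xi_h-\xi_g)-u^3h_c\,\partial_u.
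\end{align*}

Suppose that $w_0$ vanishes at a point $(y,t)\in U_0$. Its components along $C$, $S$ and $\mathbb A^1$ vanish separately. The first gives $g(y)=0$, so $h(y)=0$ and $y\in\Gamma$. Since $\pi$ is nondegenerate along $R$, the second says that $dh-t\,dg$ vanishes at $y$ on the tangent space to $S$. The third says that $dh-t\,dg$ vanishes on $\partial_c$. Hence $dh=t\,dg$ at $y$, contradicting the choice of $h$.

The points of $U_1$ not in $U_0$ are those with $u=0$. At such a point we have $g=0$ and $w_1=-\xi_g$. This vector is nonzero, because neither $dg$ nor $\pi$ vanishes along $R$.

Thus $w_0$ and $w_1$ have no zeros, and $\sF_0$ is regular. It follows that $v$ has no zeros outside $\Gamma$. Since $v$ vanishes along $\Gamma$, this proves (1).

The lift of $v$ vanishes exactly along $E$, to order one, which gives the isomorphism in (2). The sheaf $\sI_\Gamma\otimes(\omega_C\boxtimes\sM)$ is generated by $h$ and the sections $\alpha\boxtimes g$ with $\alpha\in H^0(C,\omega_C)$. As $\sM$ is globally generated, (2) follows.

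The strict transform of $C\times R$ is given by $u=0$. It is isomorphic to $C\times R$ because $\Gamma$ is a Cartier divisor on this surface. Along it, $\sF_0$ is generated by $\xi_g$, which is tangent to $R$. This proves (3). Finally, $C\times P$ is disjoint from $\{g=0\}$, and along it $v=g^2\partial_c$. This proves (4).
\end{proof}

\subsection{Descent of foliations by curves}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Let $\sF_Y$ be the foliation induced on $Y$, and let $E$ be the exceptional divisor of $f$. Write $K_\sF=f^*K_{\sF_Y}+aE$, so that $K_\sF\cdot\ell=-a$. Since $K_\sF$ is nef, we have $a\le0$. Let $v$ be a local generator of $\sF_Y$, let $\tilde v$ be its lift to $X$ as a rational vector field, and let $e$ be a local equation of $E$. Then $e^a\tilde v$ generates $\sF$.

Suppose that $\sF_Y$ is regular. Near a point of $f(E)$ there is a function $\phi$ such that $v(\phi)$ is a unit. Since $e^a\tilde v(f^*\phi)$ is a regular function, we get $a\ge0$, and so $a=0$.

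Conversely, suppose that $a=0$. Then $\tilde v$ is a regular vector field without zeros. If $v$ vanishes at a point $y$, then $y\in f(E)$, and $\tilde v$ lies in the kernel of $df$ along $f^{-1}(y)$. This kernel is the tangent bundle of $f^{-1}(y)$. We obtain a vector field without zeros on a projective space, which is impossible. So $\sF_Y$ is regular.

Finally, suppose that $\sF$ is algebraically integrable. Its general leaf is then compact, with trivial holonomy. On a compact K\"ahler manifold, this implies that all leaves are compact with finite holonomy \cite{Per}. By Reeb stability, the holonomy covers of the leaves through the points of $X$ form a smooth proper family of curves over $X$. This family has a tautological section, with normal bundle $\sF$. Its fibers have positive genus because $K_\sF$ is nef. A smooth family of pointed curves of positive genus over $\p^1$ is trivial, since Teichm\"uller spaces are bounded domains. Restricting the family to $\ell$, we get $K_\sF\cdot\ell=0$.
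\end{proof}

\begin{rem}
In Proposition~\ref{prop:threefold} we have $K_{\sF_0}\cdot\ell=1$. So $\sF_0$ is never algebraically integrable.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

Let $(S,\pi,R)$ be an admissible triple, and keep the notation of \ref{say:construction}. Let $A_1$ and $A_2$ be abelian varieties of dimensions $r-1$ and $n-2-r$, respectively. Either may be a point. Set
$$
X=X_0\times A_1\times A_2
\qquad\text{and}\qquad
\sF=\sF_0\oplus T_{A_1}\subset T_X,
$$
where pullbacks by the projections are understood. By Proposition~\ref{prop:threefold}, $\sF$ is a regular foliation of rank $r$ on an $n$-dimensional projective manifold, and $\sO_X(K_\sF)$ is globally generated.

\medskip

To prove (1), take the triple of Example~\ref{exmp:abelian}. The manifold $Y=C\times S\times A_1\times A_2$ contains no rational curves, and $X$ is its blow-up along $Z=\Gamma\times A_1\times A_2$. By Lemma~\ref{lemma:minimal}, $Y$ is the unique minimal model of $X$. By Proposition~\ref{prop:threefold}(1), the foliation induced on $Y$ has singular locus $Z$.

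\medskip

To prove (2), take the triple of Example~\ref{exmp:rational}. Recall that $R$ has genus $3$, and that the zero divisor $P$ of $\pi$ is a smooth curve of genus $1$. Set
$$
B=C\times A_1\times A_2
\qquad\text{and}\qquad
\sG=T_C\oplus T_{A_1}\subset T_B.
$$
Then $X$ is birational to $\p^2\times B$, and hence uniruled. By \eqref{eq:v}, the differential of the projection $X\to B$ maps $\sF$ to the pullback of $\sG$, isomorphically at a general point. By Proposition~\ref{prop:threefold}(3) and (4), $X$ contains two invariant divisors with the following properties.
\begin{itemize}
\item The first is $D_1\cong R\times B$. The fibers of $D_1\to B$ are contained in leaves.
\item The second is $D_2\cong P\times B$. The restriction $\sF_{|D_2}$ is the subbundle $0\oplus\sG$ of $T_P\oplus T_B$.
\end{itemize}

Let $X'\to Y'$ be a Mori fiber space with $X'$ birational to $X$, and let $\sF'$ be the induced foliation on $X'$. By \ref{say:terminal}, the induced map $p:X'\to B$ is a morphism. We claim that the singular locus of $\sF'$ on the smooth locus of $X'$ dominates $B$. Since $\dim(B)=n-2$, this proves (2).

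Suppose that the claim fails. Then there is a dense open subset $B^\circ\subset B$ such that $X^\circ=p^{-1}(B^\circ)$ is smooth over $B^\circ$, and $\sF'$ is regular on $X^\circ$. We shrink $B^\circ$ freely in what follows.

The geometric generic fibers of $X\to B$ and $X'\to B$ are birational smooth projective surfaces. A birational map between such surfaces contracts only rational curves. Therefore $D_1$ and $D_2$ are not contracted by $X\dashrightarrow X'$. Their strict transforms $D_1'$ and $D_2'$ are invariant prime divisors, birational to $D_1$ and $D_2$ over $B$. Let $S'$ be a general fiber of $p$, and set
$$
R'={D_1'}_{|S'}\qquad\text{and}\qquad P'={D_2'}_{|S'}.
$$
These are integral curves, birational to $R$ and $P$ respectively. The curve $R'$ is contained in a leaf of $\sF'$. So Lemma~\ref{lemma:bott} and adjunction give
\begin{equation}\label{eq:R}
(R')^2=D_1'\cdot R'=0
\qquad\text{and}\qquad
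K_{\sF'}\cdot R'=K_{S'}\cdot R'=2p_a(R')-2\ge4.
\end{equation}

Next we compute intersections with $P'$. On $X^\circ$, the differential of $p$ gives a map $\sF'\to p^*\sG$ between vector bundles of rank $r$, which is generically an isomorphism. Let $T$ be the zero divisor of its determinant. Then $T\sim K_{\sF'}-p^*K_\sG$ on $X^\circ$. Moreover, $T$ contains $D_1'\cap X^\circ$, since the general fiber of $D_1'\to B$ is tangent to $\sF'$.

We may assume that the birational map $P\times B^\circ\dashrightarrow D_2'\cap X^\circ$ is the normalization morphism, which we denote by $\nu$. Lemma~\ref{lemma:normalization} realizes $\nu^*\sF'$ as a subbundle of $T_{P\times B^\circ}$. This subbundle agrees with $0\oplus\sG$ on a dense open subset, and hence everywhere. So $\sF'\to p^*\sG$ is an isomorphism at every point of $D_2'\cap X^\circ$. In other words, $T$ is disjoint from $D_2'$. As $R'\subset T$, we get
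\begin{equation}\label{eq:P}
K_{\sF'}\cdot P'=T\cdot P'=0
\qquad\text{and}\qquad
R'\cdot P'=0.
\end{equation}

Let $V$ be the image of $N^1(X')$ in $N^1(S')$. By Lemma~\ref{lemma:mfs}, $\dim(V)\le2$. Since $V$ contains an ample class, the classes in $V$ orthogonal to $P'$ form a subspace of dimension at most $1$. The variety $X'$ is $\mathbb Q$-factorial, so $V$ contains the classes of $R'$ and ${K_{\sF'}}_{|S'}$. By \eqref{eq:P}, both lie in this subspace. The class of $R'$ is nonzero, and therefore ${K_{\sF'}}_{|S'}\equiv\lambda R'$ for some real number $\lambda$. It follows that
$$
K_{\sF'}\cdot R'=\lambda\,(R')^2=0.
$$
This contradicts \eqref{eq:R}, and the claim is proved.
\qed

\end{document}
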